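# Local Algorithms for Finding Clusters in Directed Graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

A local clustering algorithm finds a cluster near a seed vertex in time that depends on the cluster and not on the graph. In a directed graph, conductance is defined through the stationary distribution $\pi$ of the random walk. This distribution cannot be computed locally, and existing algorithms need it as input. We remove this requirement. From a typical seed in a set of $k$ vertices with conductance $\phi$, in any strongly connected digraph, our algorithm simulates $O(k/\phi)$ random walk steps and returns a set of $O(k)$ vertices with conductance $O(\sqrt{\phi\log k})$. The same guarantee holds for clusters that the walk visits in cyclic order, such as a densely connected pair. We also prove a matching lower bound: no algorithm whose running time is independent of the size of the graph can guarantee conductance $o(\sqrt{\phi\log k})$. Thus the $O(\sqrt\phi)$ guarantee known for undirected graphs is impossible for digraphs.

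## 1 Introduction

A local clustering algorithm receives one vertex of a massive graph and looks for a nearby set of low conductance, while reading only a part of the graph comparable to that set. For undirected graphs, such algorithms have been developed for two decades [ST13, ACL06, AP09, AOPT16]. Many networks, including web graphs, citation graphs and the state spaces of Markov chains, are directed. There, a cluster is a set that the stationary random walk rarely leaves.

Andersen, Chung and Lang [ACL08] extended PageRank-based clustering to this setting, but their algorithm needs the stationary distribution $\pi$, which depends on the entire graph. Macgregor and Sun [MS21] single out this obstacle, and observe that it makes low-conductance sets appear much harder to find in digraphs than the densely connected pairs they study. Without $\pi$, an algorithm cannot even evaluate the conductance of a set that it has explored completely.

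### 1.1 Our Contribution

We show that local clustering in digraphs does not need $\pi$, and determine the best conductance it can achieve up to a constant factor.

Our first result is a local algorithm for arbitrary strongly connected digraphs, or equivalently for arbitrary finite irreducible Markov chains (Theorem 1). Suppose that $S$ has at most $k$ vertices and conductance at most $\phi$. For 99% of the seeds in $S$, weighted by $\pi$, the algorithm returns with probability 99% a set $B$ such that
$$\Phi(B)=O\big(\sqrt{\phi\log k}\big),\qquad |B|=O(k),\qquad \pi(B\setminus S)\le \pi(S)/100 .$$
It runs in time $O(k/\phi)$, and its only access to the graph is to sample a random out-neighbour of a vertex it has seen. The bounds do not depend on the size of the graph, the degrees, the weights or the mixing time. If $S$ is well connected internally, the algorithm recovers $S$ up to a small error (Corollary 1).

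The same algorithm finds clusters $C_0,\dots,C_{q-1}$ such that the walk almost always moves from $C_i$ to $C_{i+1\bmod q}$, with bounds independent of $q$. For $q=2$ and undirected graphs, this is the bipartiteness problem of [MS21].

Our second result is a matching lower bound for conductance (Theorem 2). Any local algorithm can be forced to return a set of conductance $\Omega(\sqrt{\phi\log k})$, except with probability $k^{-\Omega(1)}$. This holds even if it sees all in-edges, out-edges and transition probabilities of the vertices it visits, and its running time is an arbitrary function of $k$ and $\phi$. In particular, the square root in the Cheeger-type guarantee and the logarithm under it are both necessary for digraphs.

### 1.2 Related Work

The closest work is [ACL08], which obtains conductance $O(\sqrt{\phi\log |S|})$ given $\pi$. The vector $\pi$ can be computed globally [CKP+17], but estimating even one entry of a general chain with mixing time $t_{\rm mix}$ can take $\Omega(t_{\rm mix}/\pi(v))$ operations [BPP18]. For undirected graphs, Kwok and Lau [KL12] and Andersen et al. [AOPT16] obtain conductance $O(\sqrt{\phi/\epsilon})$ locally, with output volume $O(\mathrm{vol}(S)^{1+\epsilon})$. Recent work reduces the dependence of the running time on $\phi$ [WY26, LXYZ26], and Zhu et al. [ZLM13] give recovery guarantees for well-connected clusters. These results also concern undirected graphs.

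Li and Peng [LP13] and Macgregor and Sun [MS21] give local algorithms for the bipartiteness ratio of Trevisan [Tre12]. Directed cyclic structure has been studied with global spectral methods [CLSZ20, LS20]. The flow ratio of [MS21] and the directed edge conductance of [LTW23] count edges instead of stationary flow. They are different objectives from ours.

Our algorithm builds on several known ideas. Evolving sets and their square-root potential are due to Morris and Peres [MP05]. Their coupling with a random walk comes from Diaconis and Fill [DF90], and was first used for clustering by Andersen and Peres [AP09]. Sampling a trajectory and then running a coupled process along it in the opposite direction is the idea of Fill's perfect sampler [Fil98]. Our exploration step is a form of internal diffusion limited aggregation [LBG92], and we adapt the simple sets and the simplify operator of [MS21].

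## 2 Preliminaries

**Notation.** Let $G=(V,E)$ be a strongly connected digraph with positive edge weights, where loops are allowed. Its random walk has transition matrix $P$ and stationary distribution $\pi$, and $W=(I+P)/2$ is the lazy walk. We write $P(u,B)=\sum_{w\in B}P(u,w)$ and
$$Q(A,B)=\sum_{u\in A}\pi(u)P(u,B),\qquad \Phi(S)=\frac{Q(S,V\setminus S)}{\pi(S)},$$
with $\Phi(\emptyset)=0$. When $\pi(S)\le1/2$, the quantity $\Phi(S)$ is the usual conductance [Chu05, ACL08]. Proofs are given in the appendices.

**Local algorithms.** An algorithm starts from a seed, and may query and output only vertices that it has seen. Following [BPP18], we consider two queries:

- $\mathtt{step}(u)$ returns an independent sample from $P(u,\cdot)$.
- $\mathtt{neigh}(u)$ returns all edges into and out of $u$, with their transition probabilities.

Our algorithm uses only $\mathtt{step}$, while our lower bound allows the stronger $\mathtt{neigh}$. Queries and dictionary operations take unit time.

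**The evolving set process.** The evolving set process replaces a set $S$ by $\{u: \sum_{w\in S}\pi(w)W(w,u)\ge U\pi(u)\}$, where $U$ is uniform in $[0,1]$. For the time-reversed chain, this rule becomes $\{u:W(u,S)\ge U\}$, which does not mention $\pi$. However, the process usually dies out, and the standard remedy couples it to a walk of the reversed chain, whose transition probabilities do involve $\pi$. We will use a forward walk, read backwards, in place of that walk.

## 3 The Algorithm for Digraphs

We treat conductance and cyclic structure together. For $q\ge1$ and disjoint sets $C_0,\dots,C_{q-1}\subseteq V$ with nonempty union $C$, define the *cyclic ratio*
$$\beta(C_0,\dots,C_{q-1})=1-\frac{\sum_{i\in\mathbb Z_q}Q(C_i,C_{i+1})}{\pi(C)}.$$
For $q=1$, this is $\Phi(C)$. For $q=2$ and undirected $G$, it is the bipartiteness ratio $1-2e(C_0,C_1)/\mathrm{vol}(C)$.

### 3.1 The Reduction by Cyclic Cover

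The *cyclic cover* of $G$ has vertex set $V\times\mathbb Z_q$, and its walk moves from $(u,i)$ to $(w,i+1)$ with probability $P(u,w)$. We call $(u,i)$ a *copy* of $u$. The measure $\pi(u,i)=\pi(u)$ is invariant for this walk, and we use $P,W,Q,\Phi$ on the cover as well. For $q=1$, the cover is $G$ itself.

A subset of the cover is *simple* if it contains at most one copy of each vertex.

**Lemma 1.** *The map $(C_0,\dots,C_{q-1})\mapsto S=\bigcup_iC_i\times\{i\}$ is a bijection from tuples of disjoint sets to simple sets. For nonempty $S$, it satisfies $\Phi(S)=\beta(C_0,\dots,C_{q-1})$.*

It therefore suffices to find a simple set of low conductance. Adding a constant to all labels is a symmetry of the cover, which we call a *rotation*. Once the seed $v$ is fixed, we rotate the target so that it contains $(v,0)$.

### 3.2 Design of the Algorithm

A set grown backwards can absorb an enormous number of vertices of negligible stationary mass, and we have no way to recognise them. We therefore first find a small region $X$ that the walk from the seed is unlikely to leave, and confine the process to $\widehat X=X\times\mathbb Z_q$.

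> **Algorithm 1: $\mathtt{Explore}(v,M,T)$**
>
> 1. Set $X=\{v\}$.
> 2. Repeat $M$ times: run a lazy walk in $G$ from $v$ for $T$ steps. If it reaches a vertex outside $X$, stop the walk and add that vertex to $X$.
> 3. Return $X$.

**The update rule.** For each time $t$ and each $u\in X$, we draw $f_t(u)=\mathtt{step}(u)$ independently. This defines a map on $\widehat X$ by $f_t(u,i)=(f_t(u),i+1)$. If $B$ is simple, so is its preimage $f_t^{-1}(B)\subseteq\widehat X$.

Let $\sigma(A)$ be obtained from $A$ by deleting all copies of every vertex that has more than one copy in $A$. Given an operation $o_t\in\{\cap,\cup\}$, define
$$B_t=\begin{cases}B_{t+1}\cap f_t^{-1}(B_{t+1})&\text{if }o_t=\cap,\\[2pt] \sigma\big(B_{t+1}\cup f_t^{-1}(B_{t+1})\big)&\text{if }o_t=\cup.\end{cases}\tag{1}$$
This rule preserves simplicity, and takes time $O(|X|)$.

**Description of the algorithm.** We run one walk forwards and then grow a set backwards from its endpoint. The operation is a fair coin flip, except that we never intersect when doing so would lose the walk.

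> **Algorithm 2: $\mathtt{BackwardCut}(v,q,k,\phi,\delta)$**
>
> 1. Set $\eta=\delta/20$, $M=\lceil k/\eta\rceil$, $T=\lfloor\eta^2/\phi\rfloor$ and $z_0=(v,0)$. If $T=0$, return $\{z_0\}$.
> 2. Set $X=\mathtt{Explore}(v,M,T)$.
> 3. For $t=0,\dots,T-1$: draw $f_t$, and let $z_{t+1}$ be $z_t$ or $f_t(z_t)$ with probability $1/2$ each. Abort if $z_{t+1}\notin\widehat X$.
> 4. Set $B_T=\{z_T\}$. For $t=T-1,\dots,0$:
>    - If $z_t\in B_{t+1}\cap f_t^{-1}(B_{t+1})$, choose $o_t$ uniformly. Otherwise set $o_t=\cup$.
>    - Compute $B_t$ by (1), and abort if $z_t\notin B_t$.
> 5. Return $B_\tau$, where $\tau$ is uniform in $\{1,\dots,T\}$.
>
> An aborted run returns $\{z_0\}$.

### 3.3 Analysis of the Algorithm

Fix a nonempty simple set $S$ with $|S|\le k$ and $\Phi(S)\le\phi$. Let $\varepsilon(X)$ be the probability that a lazy walk from $z_0$ leaves $S\cap\widehat X$ within $T$ steps. We begin by showing that this is small for most seeds.

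**Lemma 2.** *There is $S^g\subseteq S$ with $\pi(S^g)\ge(1-\delta)\pi(S)$ such that every seed in $S^g$ satisfies $\pi(v)\ge\eta\pi(S)/k$ and $\mathbb E\,\varepsilon(X)\le3\eta$.*

Now fix $X$. For $y\in\widehat X$, the *free process* starts from $B_T=\{y\}$ and applies (1) with independent maps and independent uniform operations. We write $\Pr_y$ and $\mathbb E_y$ for its law. The analysis rests on two facts:

1. The algorithm follows the free process, restricted to the outcomes in which $B_0$ contains the seed.
2. Whenever the free process is at a set of high conductance, $\sqrt{\pi(B_t)}$ shrinks in expectation. So it is very unlikely to visit many such sets and still end with mass at least $\pi(v)$.

The first fact is an exact identity. Write $f=(f_t)$ and $o=(o_t)$.

**Lemma 3.** *For every $y\in\widehat X$ and every function $\Psi$ of $(y,f,o)$, the run of Algorithm 2 with region $X$ satisfies*
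$$\mathbb E\big[\Psi\cdot\mathbf 1\{\text{no abort},\ z_T=y\}\big]=\mathbb E_y\big[\Psi\cdot\mathbf 1\{z_0\in B_0\}\big].$$

The second fact uses only the invariance of $\pi$. This is why the algorithm does not need to know it.

**Lemma 4.** *Let $Z=\sum_{t=1}^T\Phi(B_t)^2$. For all $y\in\widehat X$, all vertices $x$ of the cover and all $t$,*
$$\Pr\nolimits_y[x\in B_t]\le W^{T-t}(x,y)\qquad\text{and}\qquad \mathbb E_y\Big[e^{Z/8}\sqrt{\pi(B_0)}\Big]\le\sqrt{\pi(y)}.$$

It remains to show that applying $\sigma$ at every step rarely deletes the position of the walk. Here we use that the target is simple.

**Lemma 5.** *Given $X$, with probability at least $1-2\varepsilon(X)$ the algorithm does not abort and $z_T\in S$.*

Together, these lemmas give our main result.

**Theorem 1.** *Let $G$ be a strongly connected digraph, $q\ge1$ and $\delta\in(0,1/2]$. Let $S$ be a nonempty simple set of the cyclic cover with $|S|\le k$ and $\Phi(S)\le\phi$. Put $\eta=\delta/20$ and*
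$$\psi=4\eta^{-3/2}\sqrt{\phi\ln(k\eta^{-3/2})}.$$
*There is $S^g\subseteq S$ with $\pi(S^g)\ge(1-\delta)\pi(S)$ such that, for every seed in $S^g$, with probability at least $1-\delta$ Algorithm 2 returns a nonempty simple set $B$ with the following properties:*

1. *$\Phi(B)\le\psi$.*
2. *$\pi(B\setminus S)\le\delta\pi(S)$, where $S$ is rotated to contain $(v,0)$.*
3. *If $q=1$, then $B\cap S$ contains a nonempty set $A$ with $\Phi(A)\le\psi$.*

*The algorithm always runs in time $O(1+k/\phi)$ and returns at most $20k/\delta+2$ vertices.*

For constant $\delta$ and $k\ge2$, we have $\psi=O(\sqrt{\phi\log k})$, which is the bound that [ACL08] obtain with $\pi$ given. Property 2 implies that $B$ is the smaller side of its cut whenever $\pi(S)\le1/3$. Property 3 gives recovery of a well-connected target.

**Corollary 1.** *Let $q=1$, and suppose that $Q(A,S\setminus A)\ge(\psi/\delta)\min\{\pi(A),\pi(S\setminus A)\}$ for every $A\subseteq S$. Then every output with properties 2 and 3 satisfies $\pi(B\triangle S)\le2\delta\pi(S)$.*

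## 4 The Lower Bound for Digraphs

We now show that the conductance in Theorem 1 is optimal for $q=1$. We construct digraphs that look identical near the target but have different stationary distributions. In each of them, $\pi$ has a sharp peak at a hidden location. A small set has high conductance because the graph expands, and a large set has high conductance because it comes close to the peak.

Throughout, $\phi$ is below a sufficiently small absolute constant. Put $\xi=\frac1{20}\log_2\frac{19}{18}$, and assume $\phi^{-4/\xi}\le k\le e^{1/\phi}$. Let $N\ge1$ be the number of queries allowed.

### 4.1 The Construction

Let $m$ be the even integer in $[\sqrt k,\sqrt k+2)$, and set
$$T=\lceil1/\phi\rceil,\quad L=\Big\lceil\sqrt{560\,T/\ln m}\Big\rceil,\quad \lambda=\Big(1-\frac{28}{L^2}\Big)^{-1},\quad R=\Big\lfloor\frac{\log_2m}{10}\Big\rfloor,\quad D=T+N+1.$$
Since $\ln m\le T$, we have $L^2\ge560$, and so $\lambda^T\le e^{56T/L^2}\le m^{0.1}$. We also have
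$$L=O\big(1/\sqrt{\phi\ln k}\big),\qquad m^{-\xi}\le\phi^2,\qquad T,L\le m^{0.1}.$$

Let $\Gamma$ be a 3-regular graph on $m$ vertices in which every set $A$ with $|A|\le m/2$ has at least $|A|/6$ boundary edges. Such graphs exist for all large even $m$ [Bol88]. Let $K$ be obtained by replacing each edge of $\Gamma$ with a path of length $L$. It has $n_K\in[mL,2mL]$ vertices, and we call those of $\Gamma$ *base vertices*. Fix any set $\Omega$ of $\lceil m^{1-\xi}\rceil$ base vertices.

**The digraph.** The *core* consists of the pairs $u=(t,x)$ with $0\le t\le D$ and $x\in K$. Every core vertex $u$ has its own *tunnel* $u^1,\dots,u^D$, and there is one further vertex, the *hub*. We write $u^0=u$ and let $u^{D+1}$ denote the hub.

From $u=(t,x)$, the walk makes each of the following moves with probability $1/8$, and otherwise stays where it is:

- to $(t,x')$, for each neighbour $x'$ of $x$ in $K$;
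- to $(t+1,x)$, or to the hub if $t=D$;
- to $u^1$, if $x\in\Omega$.

From $u^i$, with $1\le i\le D$, it moves to $u^{i-1}$ with probability $1/3$ and to $u^{i+1}$ with probability $2/3$. From the hub it moves to the vertices $u^D$, with probabilities that depend on a hidden $\omega\in\Omega$. Nothing else depends on $\omega$.

**The peak.** For a base vertex $a$, let $g(a)=n_K\,4^{R-\mathrm{dist}_\Gamma(a,\omega)}$. At the $i$-th vertex of the path from $a$ to an adjacent base vertex $b$, let
$$g=g(a)+\big(g(b)-g(a)\big)\,\theta(i/L),\qquad\text{where }\theta(r)=3r^2-2r^3.$$
This is well defined because $\theta(1-r)=1-\theta(r)$. Along each path, $g$ is monotone and varies by a factor of at most 4.

### 4.2 Analysis of the Construction

We first show that the hub can produce the peak. The factor $\lambda^t$ below is what allows $g$ to change by a constant factor over distance $L$. The target can tolerate $\lambda^T=k^{\Omega(1)}$, and this is the source of the logarithm in the bound.

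**Lemma 6.** *For each $\omega\in\Omega$, the hub's transition probabilities can be chosen so that the resulting digraph $G_\omega$ is strongly connected and has an invariant measure $\mu$ with $\mu(t,x)=1+\lambda^tg(x)$ on the core.*

The target is the part of the first $T$ layers that lies away from the peak:
$$S_\omega=\{(t,x):\ t<T,\ \lambda^Tg(x)\le1\}.$$

**Lemma 7.** *In $G_\omega$, we have $Tn_K/2\le|S_\omega|\le k$, $\ \Phi(S_\omega)\le\phi$ and $\pi(S_\omega)\le1/2$.*

On the other hand, no set chosen without knowledge of $\omega$ is nearly as good.

**Lemma 8.** *Let $B$ be a fixed nonempty set that does not contain the hub. For uniformly random $\omega\in\Omega$, its conductance in $G_\omega$ is at least $1/(2304L)$ with probability at least $1-2m^{-\xi}$.*

Since the hub is out of the algorithm's reach, we obtain the following.

**Theorem 2.** *There are absolute constants $c,C>0$ such that the following holds whenever $\phi\le c$ and $\phi^{-C}\le k\le e^{1/\phi}$. For every $N\ge1$, there is a distribution over pairs $(G,S)$, where $G$ is a strongly connected digraph on $O(kN^2)$ vertices and*
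$$|S|\le k,\qquad\Phi(S)\le\phi,\qquad\pi(S)\le1/2,$$
*with this property. Draw the seed from $S$ with probability proportional to $\pi$. Then every randomised local algorithm making at most $N$ $\mathtt{neigh}$ queries returns a nonempty set of conductance below $c\sqrt{\phi\ln k}$ with probability at most $k^{-c}$.*

**Further Discussion.** The lower bound does not depend on edge weights. Outside the hub, the transition probabilities are multiples of $1/8$ or $1/3$. Those of the hub are rationals whose common denominator has $\mathrm{poly}(k,N)$ bits, so the hub can be replaced by a binary decision tree of size $\mathrm{poly}(k,N)$ that samples them by rejection. This gives unweighted multigraphs of out-degree at most 8, and leaves $\mu$ unchanged elsewhere.

We do not claim that the running time $O(k/\phi)$ is optimal, and it would be interesting to improve its dependence on $\phi$. Also, property 2 bounds $\pi(B\setminus S)$ relative to $\pi(S)$. We leave open whether it can be bounded relative to $\pi(B)$ at the same conductance.

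## A Omitted detail from Section 3

**The reduction and the exploration.**

*Proof of Lemma 1.* The bijection is immediate. By the definition of the cover, $\pi(S)=\pi(C)$ and $Q(S,S)=\sum_iQ(C_i,C_{i+1})$. The claim follows from $\Phi(S)=1-Q(S,S)/\pi(S)$. ∎

*Proof of Lemma 2.* Let $\mathrm{esc}(x)$ be the probability that the lazy walk on the cover from $x$ leaves $S$ within $T$ steps. We use the escape argument of [ST13]. Start the walk from the measure $\pi$ restricted to $S$. By invariance, this measure remains at most $\pi$ at all times, so the mass leaving $S$ in any one step is at most $\phi\pi(S)/2$. Hence
$$\sum_{x\in S}\pi(x)\,\mathrm{esc}(x)\le T\phi\,\pi(S)/2\le\eta^2\pi(S)/2.\tag{2}$$
Let $S^g$ consist of the $x\in S$ with $\mathrm{esc}(x)\le\eta$ and $\pi(x)\ge\eta\pi(S)/k$. The first condition excludes mass at most $\eta\pi(S)/2$, and the second at most $\eta\pi(S)$.

Fix a seed in $S^g$. Let $e_j$ be the probability that the $j$-th walk of Algorithm 1 leaves the current region, and let $e_{M+1}$ be the same probability for one further walk. The region only grows, so $e_1\ge\dots\ge e_{M+1}$.

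The sum $e_1+\dots+e_M$ is the expected number of vertices added. At most $k$ added vertices have a copy in $S$. Each walk adds a vertex with no copy in $S$ with probability at most $\eta$. Thus $e_{M+1}\le k/M+\eta\le2\eta$, and $\mathbb E\,\varepsilon(X)\le e_{M+1}+\mathrm{esc}(z_0)\le3\eta$. ∎

**The free process.**

*Proof of Lemma 3.* We may draw all the maps in advance. Fix $y$, $f$ and $o$, and let $b_T=\{y\},b_{T-1},\dots,b_0$ be the sets they determine through (1).

For $x\in\widehat X$, let $p_t(x)$ be the probability, given $f$ and $z_t=x$, that both of the following occur:

- the rest of the walk stays in $\widehat X$ and ends at $y$;
- the backward steps $T-1,\dots,t$ choose $o_{T-1},\dots,o_t$ and do not abort.

This event does not depend on the walk before time $t$. Put $p_t(x)=0$ for $x\notin\widehat X$. We claim that
$$p_t(x)=2^{-(T-t)}\,\mathbf 1\{x\in b_t\}.$$
This is clear for $t=T$. Suppose it holds for $t+1$, and write $b'=f_t^{-1}(b_{t+1})$. Given $z_t=x\in\widehat X$, the event defining $p_{t+1}$ has probability
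$$\tfrac12p_{t+1}(x)+\tfrac12p_{t+1}(f_t(x))=2^{-(T-t)}\big(\mathbf 1\{x\in b_{t+1}\}+\mathbf 1\{x\in b'\}\big).$$
There are three cases for step $t$.

- *The vertex $x$ lies in both $b_{t+1}$ and $b'$.* The algorithm chooses $o_t$ with probability $1/2$. Both sets are simple, so $x\in b_t$ for either operation.
- *It lies in exactly one of them.* The algorithm takes the union. So it chooses $o_t$ without aborting exactly when $o_t=\cup$ and $x\in b_t$. If $o_t=\cap$, then $x\notin b_t$.
- *It lies in neither.* The probability above is zero, and $x\notin b_t$.

The claim follows in each case. Finally, $p_0(z_0)=2^{-T}\mathbf 1\{z_0\in b_0\}$, and $2^{-T}$ is the probability of $o$ in the free process. Multiplying by $\Psi$, summing over $o$ and averaging over $f$ proves the lemma. ∎

*Proof of Lemma 4.* Condition on $B_T,\dots,B_{t+1}$, and write $B=B_{t+1}$ and $B'=f_t^{-1}(B)$. The map $f_t$ is independent of these sets, so $\Pr[x\in B']=P(x,B)$ for $x\in\widehat X$.

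Since $\mathbf 1_{B\cap B'}+\mathbf 1_{B\cup B'}=\mathbf 1_B+\mathbf 1_{B'}$ and $\sigma$ only deletes vertices,
$$\Pr\nolimits_y[x\in B_t\mid B_{t+1}]\le W(x,B_{t+1}).\tag{3}$$
Equality holds when $q=1$ and $x\in X$. Iterating (3) gives the first statement.

For the second statement, put $\Phi=\Phi(B)$. As $B\subseteq\widehat X$, we have
$$\mathbb E\,\pi(B\cap B')=Q(B,B)=(1-\Phi)\pi(B).$$
By invariance, $\mathbb E\,\pi(B')=\sum_{x\in\widehat X}\pi(x)P(x,B)\le\pi(B)$. Therefore $\mathbb E\,\pi(B\cup B')\le(1+\Phi)\pi(B)$. By Jensen's inequality,
$$\mathbb E\sqrt{\pi(B_t)}\le\frac{\sqrt{1-\Phi}+\sqrt{1+\Phi}}2\sqrt{\pi(B)}\le\Big(1-\frac{\Phi^2}8\Big)\sqrt{\pi(B)}\le e^{-\Phi^2/8}\sqrt{\pi(B)}.$$
So $\sqrt{\pi(B_t)}\exp\big(\frac18\sum_{s>t}\Phi(B_s)^2\big)$ is a supermartingale as $t$ decreases from $T$ to $0$. Its initial value is $\sqrt{\pi(y)}$. ∎

**The simplify operator.**

*Proof of Lemma 5.* For a simple set $B$ and $x=(u,i)$, define
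$$s_B(x)=\begin{cases}1&\text{if }x\in B,\\-1&\text{if }B\text{ contains a different copy of }u,\\0&\text{otherwise.}\end{cases}$$
For simple sets $B$ and $B'$, we claim that
$$s_{B\cap B'}(x)+s_{\sigma(B\cup B')}(x)\ge s_B(x)+s_{B'}(x).\tag{4}$$
Equality holds unless $B$ and $B'$ contain different copies of $u$. In that case the left side is $0$, and the right side is $0$ or $-2$.

Define $h_t(x)=\sum_{y\in S\cap\widehat X}\mathbb E_y\,s_{B_t}(x)$. This function has three properties.

First, for $x\in\widehat X$ we have $s_{f_t^{-1}(B)}(x)=s_B(f_t(x))$. So (4) gives $h_t(x)\ge\sum_{x'}W(x,x')h_{t+1}(x')$.

Second, $h_T(x)=1$ for $x\in S\cap\widehat X$, because $S$ is simple.

Third, $h_t\ge-1$ everywhere. Indeed, Lemma 4 gives
$$-h_t(u,i)\le\sum_{j\in\mathbb Z_q}W^{T-t}\big((u,j),S\big).$$
By symmetry, this sum is the probability that a lazy walk of $T-t$ steps from $(u,0)$ ends in one of the $q$ rotations of $S$. These are disjoint, so the sum is at most 1.

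Now run a lazy walk from $z_0$, and stop it at time $T$ or when it first leaves $S\cap\widehat X$. By the first property, $h_0(z_0)$ is at least the expected value of $h$ at the stopping time and position. By the other two, $h_0(z_0)\ge(1-\varepsilon(X))-\varepsilon(X)$. Lemma 3 then gives
$$\Pr[\text{no abort},\ z_T\in S]=\sum_{y\in S\cap\widehat X}\Pr\nolimits_y[z_0\in B_0]\ge h_0(z_0)\ge1-2\varepsilon(X).\qquad∎$$

**Analysis of $\mathtt{BackwardCut}$.**

*Proof of Theorem 1.* If $T=0$, then $\phi>\eta^2$, so $\psi\ge1$ and the output $\{z_0\}$ has all three properties. Assume $T\ge1$, so that $T\ge\eta^2/(2\phi)$. Since $|X|\le M+1$, the size bound holds and the running time is $O(MT)=O(k/\phi)$.

Fix a seed in the set $S^g$ of Lemma 2. Let $\mathcal E$ be the event that the algorithm does not abort and $z_T\in S$. By Lemmas 2 and 5, $\Pr[\mathcal E]\ge1-6\eta$. The bounds for properties 1 and 2 below hold for every fixed $X$.

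*Property 1.* If $z_0\in B_0$, then $\pi(B_0)\ge\pi(v)$. By Lemmas 3 and 4 and the Cauchy–Schwarz inequality,
$$\mathbb E\big[e^{Z/8}\mathbf 1_{\mathcal E}\big]\le\sum_{y\in S\cap\widehat X}\mathbb E_y\bigg[e^{Z/8}\sqrt{\frac{\pi(B_0)}{\pi(v)}}\bigg]\le\sum_{y\in S}\sqrt{\frac{\pi(y)}{\pi(v)}}\le\sqrt{\frac{k\pi(S)}{\pi(v)}}\le\frac k{\sqrt\eta}.\tag{5}$$
So the probability that $\mathcal E$ holds and $Z>8\ln(k\eta^{-3/2})$ is at most $\eta$. Given the sets, $\Phi(B_\tau)^2>Z/(\eta T)$ has probability at most $\eta$. Outside these two events, $\mathcal E$ implies
$$\Phi(B_\tau)^2\le\frac{8\ln(k\eta^{-3/2})}{\eta T}\le\psi^2.$$

*Property 2.* For each $t$, Lemmas 3 and 4, invariance and (2) give
$$\mathbb E\big[\pi(B_t\setminus S)\mathbf 1_{\mathcal E}\big]\le\sum_{x\notin S}\pi(x)W^{T-t}(x,S)=\sum_{x\in S}\pi(x)\big(1-W^{T-t}(x,S)\big)\le\frac{\eta^2\pi(S)}2.$$
So the probability that $\mathcal E$ holds and $\pi(B_\tau\setminus S)>\eta\pi(S)$ is at most $\eta$.

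*Property 3.* Let $q=1$, so that $\sigma$ is the identity. For $y\in S\cap X$, define $A_T=\{y\},A_{T-1},\dots,A_0$ by (1) with the same $f$ and $o$, but with the maps restricted to $S\cap X$. By induction, $A_t\subseteq B_t\cap S$. Under $\Pr_y$, the sequence $(A_t)$ is the free process for the region $S\cap X$.

Let $\mathcal E'$ be the event that $\mathcal E$ holds and $v\in A_0$, where we take $y=z_T$. Since $v\in A_0$ implies $v\in B_0$, Lemma 3 and the equality case of (3) give
$$\Pr[\mathcal E'\mid X]=\sum_{y\in S\cap X}\Pr\nolimits_y[v\in A_0]=1-\varepsilon(X).$$
Thus $\Pr[\mathcal E']\ge1-3\eta$. On $\mathcal E'$, every $A_t$ is nonempty, because the empty set is absorbing. Lemma 4 applies to $(A_t)$, so (5) holds with $\mathcal E'$ and $A_t$ in place of $\mathcal E$ and $B_t$. As before, the probability that $\mathcal E'$ holds and $\Phi(A_\tau)>\psi$ is at most $2\eta$. We take $A=A_\tau$.

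The total failure probability is at most $(6+2+1+3+2)\eta<\delta$. ∎

*Proof of Corollary 1.* The set $A$ of property 3 satisfies
$$(\psi/\delta)\min\{\pi(A),\pi(S\setminus A)\}\le Q(A,S\setminus A)\le\psi\,\pi(A).$$
Since $\delta<1$, the minimum must be $\pi(S\setminus A)$. Hence $\pi(S\setminus B)\le\pi(S\setminus A)\le\delta\pi(S)$. Adding property 2 gives the result. ∎

## B Omitted detail from Section 4

**The stationary distribution.** We write $x\sim x'$ for adjacency in $K$, and $\Delta g(x)=\sum_{x'\sim x}(g(x')-g(x))$. The *flow* from a vertex $u$ to a vertex $w$ is $\mu(u)P(u,w)$.

*Proof of Lemma 6.* If $x$ lies on the path from $a$ to $b$, then $|g(b)-g(a)|\le3g(x)$. On $[0,1]$ we have $|\theta''|\le6$, so $\Delta g(x)\le18g(x)/L^2$ at an internal vertex of a path. We also have $\theta(1/L)\le3/L^2$, so $\Delta g(x)\le27g(x)/L^2$ at a base vertex.

Define $\mu$ on the core as in the statement, with the convention $\mu(-1,x)=0$. Ignoring its tunnel, the flow out of $u=(t,x)$ exceeds the flow into it by
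$$j(u)=\tfrac18\big(\mu(t,x)-\mu(t-1,x)-\lambda^t\Delta g(x)\big)\ge\tfrac18\lambda^tg(x)\Big(1-\frac1\lambda-\frac{27}{L^2}\Big)>0.$$
We let the tunnel supply this difference. Let $F_0(u)=\mathbf 1\{x\in\Omega\}\,\mu(u)/8$ be the flow from $u$ to $u^1$. For $1\le i\le D$, define
$$\mu(u^i)=3\big(F_{i-1}(u)+j(u)\big),\qquad F_i(u)=\tfrac23\mu(u^i).\tag{6}$$
Give the hub mass $\sum_u(F_D(u)+j(u))$, and let it move to $u^D$ with probability proportional to $F_D(u)+j(u)$.

Then, for $0\le i\le D$, the flow from $u^i$ to $u^{i+1}$ is $F_i(u)$ and the reverse flow is $F_i(u)+j(u)$. So the flow is balanced at every core vertex and every tunnel vertex, and hence also at the hub. Every vertex reaches the hub, and the hub reaches every vertex through the tunnels, so $G_\omega$ is strongly connected. ∎

*Proof of Lemma 7.* Let $Y=\{x\in K:\lambda^Tg(x)>1\}$. A base vertex $a\in Y$ satisfies
$$2^{\mathrm{dist}_\Gamma(a,\omega)}<2^R\sqrt{n_K\lambda^T}\le\sqrt2\,m^{0.7}.$$
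A ball of radius $r$ in $\Gamma$ has at most $3\cdot2^r$ vertices, so $Y$ contains at most $5m^{0.7}$ base vertices.

Since $g$ is monotone along each path, a path that meets $Y$ has an endpoint in $Y$ and contains at most one edge leaving $Y$. Hence at most $15m^{0.7}$ edges leave $Y$, and $|Y|\le15m^{0.7}L\le n_K/2$. It follows that $Tn_K/2\le|S_\omega|\le Tn_K\le2m^{1.2}\le k$.

On $S_\omega$ we have $1\le\mu\le2$. The walk can leave $S_\omega$ by moving to layer $T$, by entering a tunnel, or by entering $Y$. Therefore
$$\Phi(S_\omega)\le\frac{(n_K-|Y|)+T|\Omega|+15Tm^{0.7}}{4T(n_K-|Y|)}\le\frac1{4T}+O(m^{-\xi})\le\phi.$$
Finally, the vertices $(t,\omega)$ with $t<T$ lie outside $S_\omega$ and have total mass at least $4^RTn_K\ge\mu(S_\omega)$. So $\pi(S_\omega)\le1/2$. ∎

**Isoperimetry.** For $A\subseteq K$, let $\partial(A)$ be the number of edges of $K$ leaving $A$. Let $g(A)=\sum_{x\in A}g(x)$ and
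$$\partial_g(A)=g(\omega)\,\mathbf 1\{\omega\in A\}+\sum_{x\in A,\ x'\notin A,\ x\sim x'}g(x).$$
Call $A$ *large* if it contains more than $m/2$ base vertices, and *small* otherwise.

**Lemma 9.** *The following hold for $A\subseteq K$.*

1. *For every $A$, we have $g(A)\le48L\,\partial_g(A)$.*
2. *If $A$ is small, then $|A|\le19L\,\partial(A)$.*
3. *If $A$ is large, then $g(A)\ge n_K$ with probability at least $1-m^{-\xi}$ over a uniform $\omega\in\Omega$.*

*Proof.* (1) Take a breadth-first search tree of $\Gamma$ rooted at $\omega$. Extend it to a spanning tree of $K$ by deleting the last edge of each path that replaces a non-tree edge. We claim that the subtree rooted at any $x$ has $g$-mass at most $48Lg(x)$.

If $x$ is internal to a non-tree path, its subtree has at most $L$ vertices, each of value at most $4g(x)$. Otherwise, let $b$ be the highest base vertex in the subtree of $x$, so that $g(b)\le g(x)$. At most $3^i$ base vertices lie $i$ levels below $b$, and each has value $4^{-i}g(b)$. Each such vertex $a$, together with the interiors of its three paths, accounts for at most $3L$ vertices of value at most $4g(a)$. These cover the subtree, whose mass is therefore at most $12L\sum_{i\ge0}(3/4)^ig(b)\le48Lg(x)$.

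The set $A$ is covered by the subtrees of those $x\in A$ that equal $\omega$ or whose parent is outside $A$. Each of these contributes at least $g(x)$ to $\partial_g(A)$, which proves the statement.

(2) Let $A_0$ be the set of base vertices in $A$. Each edge of $\Gamma$ leaving $A_0$ contains an edge of $K$ leaving $A$, so $|A_0|\le6\,\partial(A)$. The set $A_0$ and the interiors of its incident paths have at most $3L|A_0|$ vertices in total. Every other vertex of $A$ lies on a path with both endpoints outside $A$. At most $\partial(A)$ such paths meet $A$, and each has fewer than $L$ internal vertices. Hence $|A|\le19L\,\partial(A)$.

(3) Let $U_i$ be the set of base vertices at distance more than $i$ in $\Gamma$ from the base vertices of $A$. Then $|U_0|<m/2$. For $i\ge1$, at least $|U_i|/6$ edges leave $U_i$, and all of them end in $U_{i-1}\setminus U_i$. Hence $|U_{i-1}|\ge\frac{19}{18}|U_i|$, and
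$$|U_R|\le\frac m2\Big(\frac{18}{19}\Big)^R\le m^{1-2\xi}\le m^{-\xi}|\Omega|.$$
If $\omega\notin U_R$, then $A$ contains a base vertex $a$ within distance $R$ of $\omega$, and $g(a)\ge n_K$. ∎

*Proof of Lemma 8.* Let $B_t=\{x\in K:(t,x)\in B\}$, and let $\mathrm{out}(B)$ be the total flow leaving $B$.

We first consider the tunnel of a core vertex $u$. Let $B^u$ be its intersection with $B$. If $B^u$ is nonempty, let $i$ be the largest index with $u^i\in B$. Then the flow $F_i(u)$ leaves $B$, because $B$ does not contain the hub. By (6), $\mu$ at least doubles at each step along the tunnel, so $F_i(u)\ge\mu(B^u)/3$ and $F_i(u)\ge F_0(u)$. If $B^u$ is empty and $u\in B$, then the flow $F_0(u)$ leaves $B$.

In every case, the edges $(u^i,u^{i+1})$ with $0\le i\le D$ carry at least $\mu(B^u)/6+\mathbf 1\{u\in B\}F_0(u)/2$ out of $B$. Adding the edges within each layer, and using $\omega\in\Omega$, we obtain
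$$\mathrm{out}(B)\ge\frac16\,\mu(B\setminus\mathrm{core})+\frac1{16}\sum_t\big(\partial(B_t)+\lambda^t\partial_g(B_t)\big).\tag{7}$$

By Lemma 9(3) and Markov's inequality, with probability at least $1-2m^{-\xi}$, at least half of the layers $t$ with $B_t$ large satisfy $g(B_t)\ge n_K$. In that case the large sets $B_t$ have total size at most $2\sum_t\lambda^tg(B_t)$. By Lemma 9(1) and 9(2),
$$\mu(B\cap\mathrm{core})\le\sum_{t:\,B_t\text{ small}}|B_t|+3\sum_t\lambda^tg(B_t)\le144L\sum_t\big(\partial(B_t)+\lambda^t\partial_g(B_t)\big).$$
Together with (7), this gives $\mu(B)\le2304L\cdot\mathrm{out}(B)$. Since $\pi$ is proportional to $\mu$, the lemma follows. ∎

**The lower bound.**

*Proof of Theorem 2.* Take $C=4/\xi$, and let $(G,S)=(G_\omega,S_\omega)$ for a uniform $\omega\in\Omega$. The digraph has $O(D^2n_K)=O(kN^2)$ vertices, and Lemma 7 gives the stated properties of $S$.

Suppose first that the seed is uniform among the $Tn_K$ core vertices of the first $T$ layers, independently of $\omega$. Even ignoring edge directions, the hub is at distance more than $N$ from every such seed. So an algorithm making $N$ queries never sees the hub, and all the answers it receives are the same for every $\omega$. Its output is therefore independent of $\omega$ and does not contain the hub. By Lemma 8, the output is a nonempty set of conductance below $1/(2304L)$ with probability at most $2m^{-\xi}$.

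Now draw the seed from $S_\omega$ with probability proportional to $\pi$. We have $1\le\mu\le2$ on $S_\omega$ and $|S_\omega|\ge Tn_K/2$. So for every $\omega$, each seed is at most four times as likely as under the uniform distribution. The probability of such an output is therefore at most $8m^{-\xi}\le k^{-\xi/4}$. Since $1/L=\Omega(\sqrt{\phi\ln k})$, the theorem holds for a sufficiently small absolute constant $c$. ∎
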